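\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{known}{Theorem A}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jm}{\langle\mu\rangle}
\newcommand{\ua}{u_{\mathrm{ap}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Modified scattering for Klein--Gordon in three dimensions]
{A short proof of modified scattering for the critical
Klein--Gordon equation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Masaki and Segata constructed solutions of $(\Box+1)u=\lambda|u|^{2/3}u$
in three space dimensions that approach a prescribed, logarithmically
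modified free wave at the rate $t^{-\gamma}$, $3/4<\gamma<5/6$. We give a
short proof of their theorem. It needs no modification of the phase and no
Fourier series, and the only dispersive estimate it quotes is the homogeneous
Strichartz estimate. Under the same hypotheses it gives the better rate
$t^{-1}\log^2t$.
\end{abstract}
\maketitle

\section{Introduction}

We consider real solutions, in the sense of distributions, of
\begin{equation}\label{KG}
(\Box+1)u=N(u),\qquad N(u)=\lambda|u|^{2/3}u,\qquad x\in\R^3,
\end{equation}
where $\Box=\partial_t^2-\Delta$ and $\lambda\in\R\setminus\{0\}$.
In the cone $|x|<t$ put
\[
\tau=\sqrt{t^2-|x|^2},\qquad \mu=x/\tau,\qquad
\jm=\sqrt{1+|\mu|^2}=t/\tau .
\]
The final state $(\phi_0,\phi_1)$ lies in the space $Y$ with norm
$\sum_{k=0}^2(\|x^k\phi_0\|_{H^{k+2}}+\|x^k\phi_1\|_{H^{k+1}})$. Set
\[
f(\mu)=e^{-i\pi/4}\bigl(\jm\hat\phi_0(\mu)-i\hat\phi_1(\mu)\bigr),\qquad
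\kappa=\frac1{2\pi}\int_0^{2\pi}N(\cos\theta)\cos\theta\,d\theta
=\frac{\lambda\,\Gamma(11/6)}{\sqrt\pi\,\Gamma(7/3)} .
\]
The asymptotic profile is
\[
\ua=\Re Z,\qquad
Z=\mathbf 1_{\{|x|<t\}}\,\tau^{-3/2}f(\mu)\,
e^{i(\tau-\kappa|f(\mu)|^{2/3}\log t)} .
\]
This is the profile of \cite{MS}, where $f=\rho e^{i\beta}$ and
$\Psi=-\kappa\rho^{2/3}$. Write
\[
\|v\|_{S(t)}=\|v\|_{L^\infty((t,\infty);H^{1/2})}
+\|v\|_{L^{10/3}((t,\infty)\times\R^3)} .
\]

\subsection*{Previous results}
The power $1+2/d$ is the threshold for long-range behaviour in dimension $d$.
For $d=1$ see Delort \cite{D} and Lindblad--Soffer \cite{LS}. For $d=2$ see
Masaki--Segata \cite{MS2} and Masaki--Segata--Uriya \cite{MSU}. For $d=3$ the
best result I know is the following, and its original proof is the only one
I know.

\begin{known}[Masaki--Segata {\cite[Theorem 1.1]{MS}}]
Let $(\phi_0,\phi_1)\in Y$ and $3/4<\gamma<5/6$. There is $\eps(\gamma)>0$
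such that, if $\|\jm^{3/2}f\|_\infty<\eps(\gamma)$, then for some $T\ge3$
equation \eqref{KG} has a unique solution $u\in C([T,\infty);H^{1/2})$ with
$\sup_{t\ge T}t^\gamma\|u-\ua\|_{S(t)}<\infty$.
\end{known}

\subsection*{What is new}
We give a much shorter proof, which yields a stronger statement.

\begin{theorem}\label{main}
There is $\eps=\eps(\lambda)>0$ with the following property. If
$(\phi_0,\phi_1)\in Y$ and $\|\jm^{3/2}f\|_\infty<\eps$, then there are
$T\ge3$, $C<\infty$ and a solution $u\in C([T,\infty);H^{1/2})$ of
\eqref{KG} with
\[
\|u-\ua\|_{S(t)}\le C\,t^{-1}\log^2t\qquad(t\ge T).
\]
It is the only solution in $C([T,\infty);H^{1/2})$ for which
$\|u-\ua\|_{S(t)}$ is finite at $t=T$ and is $o(t^{-3/4})$ as $t\to\infty$.
\end{theorem}

Thus Theorem A, including its uniqueness assertion, holds for all
$3/4<\gamma<1$, with $\eps$ and $T$ independent of $\gamma$.

As in \cite{MS}, we build an approximate solution and correct it by a
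contraction. Almost all the work in \cite{MS} is in the first step. The
following three parts of that proof are not needed here.

\begin{enumerate}
\item \emph{The modified phase.} Since $|f|^{2/3}$ is singular at the zeros
of $f$, \cite{MS} follows Ginibre--Ozawa \cite{GO} and replaces it by
$(|f|^2+t^{-1}\jm^{-3})^{1/3}$. This requires ten auxiliary inequalities and
causes the restriction $\gamma<5/6$. We keep the true phase. The only
singular term is then $|f|^{-1/3}|\nabla f|^2$, and one integration by parts
controls it (Lemma \ref{ibp}).

\item \emph{The expansion in harmonics.} In \cite{MS} the nonlinearity is
expanded in a Fourier series, whose coefficients are estimated through a
Gamma function formula. This leaves nine error terms for the profile and
fourteen for each higher harmonic. We use one periodic solution of a linear
ODE, and need only that it is $C^2$. Profile and corrector are treated
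together, in the two pointwise estimates \eqref{along} and \eqref{across}.

\item \emph{Strichartz estimates with forcing in dual spaces.} We put all
forcing terms in $L^1_tL^2_x$, so the homogeneous estimate suffices.
\end{enumerate}

The individual tools are known. The reduction to an ODE along rays is
classical \cite{H,D,LS} and is also used in \cite{MSU}. The periodic
corrector is the first step of the Poincar\'e--Lindstedt method. Lemma
\ref{ibp} is a weighted form of an inequality of Ka\l amajska--Peszek
\cite{KP}, which extends one of Maz'ya. Shen and Wu \cite{SW} recently used
the unweighted form to differentiate the corresponding Schr\"odinger profile
twice, and obtained the rate $t^{-1}\log^2t$ for that equation, even for
large data. Their nonlinearity is gauge invariant, so it produces no higher
harmonics, and they mention Klein--Gordon only as a possible future
application. We do not remove the smallness condition.

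\subsection*{Conventions}
Implicit constants depend only on $\lambda$. By Plancherel's theorem,
$(\phi_0,\phi_1)\in Y$ implies\footnote{If $x^2$ in the norm of $Y$ is read
as $|x|^2$, one first obtains this with $\Delta f$ in place of $\nabla^2f$.
That is equivalent: two integrations by parts give
$\|\jm^3\nabla^2g\|_2\lesssim\|\jm^3\Delta g\|_2+\|\jm^2\nabla g\|_2$ for
compactly supported $g$, and we apply this to cutoffs of $f$ at radii tending
to infinity.}
\[
M(f):=\|\jm f\|_2+\|\jm^2\nabla f\|_2+\|\jm^3\nabla^2f\|_2<\infty .
\]
From now on we assume only that
\begin{equation}\label{hyp}
M(f)<\infty,\qquad \|\jm^{3/2}f\|_\infty<\eps\le1 .
\end{equation}
In particular $f\in H^2(\R^3)$ is continuous. We always take $t\ge3$ and
write $\ell=\log t\ge1$. Then
\begin{equation}\label{basic}
\jm|f|^{2/3}\le1,\qquad \tau^{-1}\le\ell\,\tau^{-1}\le\jm,\qquad
|Z|\le\eps t^{-3/2}.
\end{equation}

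\section{One integration by parts}

Our pointwise estimates all use the majorant
\[
Q(\mu)=|f|+\jm|\nabla f|+\jm^2|\nabla^2f|
+\mathbf 1_{\{f\ne0\}}\jm^3|f|^{-1/3}|\nabla f|^2 .
\]

\begin{lemma}\label{ibp}
If $f\in C_c^\infty(\R^3)$ satisfies \eqref{hyp}, then
$\|\jm Q\|_2\lesssim M(f)$.
\end{lemma}

\begin{proof}
Only the last term of $Q$ needs an argument. For $\eta>0$ let
$p(s)=(|s|+\eta)^{-2/3}$ and $P(s)=\int_0^sp$. Since
$p(as)\le a^{-2/3}p(s)$ for $0<a\le1$, we have
\[
|P(s)|\le3|s|\,p(s)\le3|s|^{2/3}p(s)^{1/2}.
\]
Let $g$ be $\Re f$ or $\Im f$, let a prime denote one partial derivative, and
put $W=\jm^4$. Integration by parts and the Cauchy--Schwarz inequality give
\begin{align*}
J^2:=\int W^2p(g)(g')^4
&=-\int WP(g)(g')^2\,(3Wg''+2W'g')\\
&\le3J\,\bigl\||g|^{2/3}(3Wg''+2W'g')\bigr\|_2 .
\end{align*}
As $|g|^{2/3}\le\jm^{-1}$, we get $J\lesssim M(f)$. Now use $p(|f|)\le p(g)$,
sum over both choices of $g$ and the three partial derivatives, and let
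$\eta\downarrow0$.
\end{proof}

\section{The approximate solution}

By the choice of $\kappa$, the continuous even function
$N(\cos\theta)-2\kappa\cos\theta$ is orthogonal to $\cos\theta$ and
$\sin\theta$ over a period. Hence
\[
h(\theta)=\int_0^\theta\sin(\theta-s)\bigl(N(\cos s)-2\kappa\cos s\bigr)\,ds
\]
is a $2\pi$-periodic $C^2$ solution of
\begin{equation}\label{ode}
h''+h+2\kappa\cos\theta=N(\cos\theta).
\end{equation}
Define $R:\mathbb C\to\R$ by $R(re^{i\theta})=r^{5/3}h(\theta)$. This
function is $C^1$, with $|R(z)|\lesssim|z|^{5/3}$ and
$|\nabla R(z)|\lesssim|z|^{2/3}$. The approximate solution and its error are
\[
A=\Re Z+R(Z),\qquad E=(\Box+1)A-N(A).
\]

\begin{proposition}\label{approx}
Assume \eqref{hyp}. Then $A\in C([3,\infty);H^{1/2})$ and
\begin{equation}\label{size}
|A|\lesssim\eps t^{-3/2},\qquad
\|A-\ua\|_{S(t)}\lesssim(1+M(f))\,t^{-1}.
\end{equation}
The distribution $E$ is a function on $(3,\infty)\times\R^3$, and for almost
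every $t$,
\begin{equation}\label{error}
\|E(t)\|_2\lesssim M(f)\,t^{-2}\log^2t .
\end{equation}
\end{proposition}

\begin{proof}
In Steps 1--3 we assume $f\in C_c^\infty$. Then $A$ vanishes near $|x|=t$,
so we may compute inside the cone. In the coordinates $(\tau,\mu)$,
\[
\Box=\partial_\tau^2+\frac3\tau\partial_\tau-\frac1{\tau^2}\Delta_{\mathbb H},
\qquad
\Delta_{\mathbb H}=\sum_{j,k}(\delta_{jk}+\mu_j\mu_k)
\partial_{\mu_j}\partial_{\mu_k}+3\mu\cdot\nabla_\mu .
\]
Writing $A=\tau^{-3/2}U$, we obtain
\begin{equation}\label{split}
\tau^{3/2}E=\bigl[\partial_\tau^2U+U-\tau^{-1}N(U)\bigr]
-\tau^{-2}\bigl(\Delta_{\mathbb H}+\tfrac34\bigr)U .
\end{equation}
With $f=re^{i\beta}$ and $\ell=\log\tau+\log\jm$, the function $U$ is
\[
U=r\bigl(\cos\theta+\delta h(\theta)\bigr),\qquad
\theta=\tau+\beta-\kappa\ell r^{2/3},\qquad \delta=r^{2/3}/\tau .
\]
By \eqref{basic}, $r\le1$ and $\delta\le\min(1,\tau^{-1})$.

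\smallskip
\emph{Step 1: derivatives in $\tau$.} Fix $\mu$. Since
$\partial_\tau\theta=1-\kappa\delta$ and $\partial_\tau\delta=-\delta/\tau$,
\begin{align*}
\partial_\tau^2U
&=r\Bigl[(1-\kappa\delta)^2(\delta h''-\cos\theta)
+\frac{\kappa\delta}{\tau}(\delta h'-\sin\theta)
-\frac{2\delta}{\tau}(1-\kappa\delta)h'+\frac{2\delta}{\tau^2}h\Bigr]\\
&=-r\cos\theta+r\delta\,(h''+2\kappa\cos\theta)+O(r\tau^{-2}).
\end{align*}
Since $N$ is homogeneous and locally Lipschitz,
\[
\tau^{-1}N(U)=r\delta\,N(\cos\theta+\delta h)
=r\delta\,N(\cos\theta)+O(r\tau^{-2}).
\]
Therefore \eqref{ode} gives
\begin{equation}\label{along}
|\partial_\tau^2U+U-\tau^{-1}N(U)|\lesssim\tau^{-2}|f| .
\end{equation}

\smallskip
\emph{Step 2: derivatives in $\mu$.} Fix $\tau$ and separate the part of $U$
that is linear in $f$:
\[
U=\Re(e^{i\tau}f)+G(\ell,f),\qquad
G(\ell,\zeta)=r\bigl[\cos\theta-\cos(\tau+\beta)\bigr]
+\tau^{-1}r^{5/3}h(\theta).
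\]
In $G$ we regard $\ell\ge1$ and $\zeta=re^{i\beta}$, $0<r\le1$, as
independent variables. Apply at most two of the operators $r\partial_r$,
$\partial_\beta$, $\partial_\ell$. On the phase shift $\kappa\ell r^{2/3}$
the result is $O(\ell r^{2/3})$. Hence on $\cos\theta-\cos(\tau+\beta)$ it is
$O(\ell^2r^{2/3})$, and on $h(\theta)$ it is $O(\ell^2)$. In Cartesian
coordinates on $\mathbb C=\R^2$ this gives
\begin{equation}\label{symbol}
|\partial_\ell^j\nabla_\zeta^kG|
\lesssim\ell^2(1+\tau^{-1})\,|\zeta|^{5/3-k}\qquad(j+k\le2).
\end{equation}
We have $1+\tau^{-1}\le2\jm$, and $|\nabla_\mu^k\ell|\lesssim\jm^{-k}$ for
$k=1,2$. So, where $f\ne0$, the chain rule and \eqref{basic} yield
\begin{align*}
\sum_{k=0}^2\jm^k\bigl|\nabla_\mu^k[G(\ell,f)]\bigr|
&\lesssim\ell^2\jm|f|^{2/3}\bigl(|f|+\jm|\nabla f|+\jm^2|\nabla^2f|\bigr)\\
&\qquad+\ell^2\jm^3|f|^{-1/3}|\nabla f|^2\ \le\ \ell^2Q .
\end{align*}

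The same bound holds for the distributional derivatives, across the zeros of
$f$. To see this, multiply $G$ by $\chi(|\zeta|/\eta)$, where $\chi$ is
smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. The product is
$C^2$ and satisfies \eqref{symbol} uniformly in $\eta$. Let
$\eta\downarrow0$. Dominated convergence applies because $Q\in L^2$ by
Lemma \ref{ibp}. Adding the linear part of $U$, we conclude that
\begin{equation}\label{across}
\bigl|(\Delta_{\mathbb H}+\tfrac34)U\bigr|
\lesssim\sum_{k=0}^2\jm^k|\nabla_\mu^kU|\lesssim\ell^2Q .
\end{equation}

\smallskip
\emph{Step 3: integration.} By \eqref{split}, \eqref{along}, \eqref{across}
and $\tau^{-2}=t^{-2}\jm^2$,
\[
|E|\lesssim t^{-2}\ell^2\cdot\tau^{-3/2}\jm^2Q .
\]
Next, $|\nabla_x\tau|=|\mu|$ and $|\nabla_x\mu|\lesssim\jm^2/\tau$. The map
$\zeta\mapsto\zeta e^{-i\kappa\ell|\zeta|^{2/3}}$ is $C^1$, with derivative
$O(\ell)$ on the unit disc. Hence, by \eqref{basic},
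\[
|Z|+|\nabla_xZ|
\lesssim\tau^{-3/2}\bigl((1+\tau^{-1})\jm|f|+\ell\tau^{-1}\jm^2|\nabla f|\bigr)
\lesssim\tau^{-3/2}\jm^2Q .
\]
At fixed $t$ we have $x=t\mu/\jm$, so
$dx=t^3\jm^{-5}d\mu=\tau^3\jm^{-2}d\mu$. By Lemma \ref{ibp},
\[
\|\tau^{-3/2}\jm^2Q\|_{L^2_x(|x|<t)}=\|\jm Q\|_{L^2_\mu}\lesssim M(f).
\]
This proves \eqref{error}, and also
\begin{equation}\label{H1}
\|Z(t)\|_{H^1}\lesssim M(f).
\end{equation}

\smallskip
\emph{Step 4: general $f$.} Cutting off and mollifying gives
$f_n\in C_c^\infty$ that satisfy \eqref{hyp}, with $M(f_n)\lesssim M(f)$ and
$f_n\to f$ pointwise. The corresponding $Z_n$ and $A_n$ converge pointwise
and boundedly to $Z$ and $A$. Thus $E_n\to E$ in distributions on all of
$(3,\infty)\times\R^3$, light cone included. By weak compactness,
\eqref{error} and \eqref{H1} hold for $f$.

The bound on $|A|$ follows from \eqref{basic}. For $A-\ua=R(Z)$ we have
\[
\|R(Z(t))\|_{H^1}\lesssim\|Z(t)\|_\infty^{2/3}\|Z(t)\|_{H^1}
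\lesssim M(f)\,t^{-1},\qquad
|R(Z)|\lesssim t^{-5/2}\mathbf 1_{\{|x|<t\}} .
\]
The second bound gives
$\|R(Z)\|_{L^{10/3}((t,\infty)\times\R^3)}\lesssim t^{-13/10}$, which
completes \eqref{size}. Finally, $A(t)$ is bounded in $H^1$, and it is
continuous in $L^2$ by dominated convergence. Hence it is continuous in
$H^{1/2}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\omega=\sqrt{1-\Delta}$. We use Strichartz's estimate \cite{S},
\[
\|e^{\pm it\omega}\phi\|_{L^{10/3}(\R\times\R^3)}\lesssim\|\phi\|_{H^{1/2}} .
\]
For $g\in L^1((T,\infty);L^2)$, the function
$Dg(t)=\int_t^\infty\omega^{-1}\sin((s-t)\omega)\,g(s)\,ds$ belongs to
$C([T,\infty);H^{1/2})$ and solves $(\Box+1)Dg=g$. By Minkowski's inequality,
\begin{equation}\label{lin}
\|Dg\|_{S(t)}\lesssim\int_t^\infty\|g(s)\|_2\,ds .
\end{equation}
So $u=A+v$ solves \eqref{KG} whenever $v$ is a fixed point of
\[
\Phi v=D\bigl[N(A+v)-N(A)-E\bigr].
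\]

\subsection*{The contraction estimate}
By \eqref{size},
\[
|N(A+v)-N(A+w)|\lesssim\bigl(\eps^{2/3}t^{-1}+(|v|+|w|)^{2/3}\bigr)|v-w| .
\]
Apply H\"older's inequality, with $\frac12=\frac15+\frac3{10}$ in space and
$1=\frac12+\frac15+\frac3{10}$ in time. For every $a>0$,
\begin{multline}\label{local}
\int_t^{t+a}\|N(A+v)-N(A+w)\|_2\,ds\\
\lesssim\Bigl[\eps^{2/3}\frac at
+a^{1/2}\bigl(\|v\|_{S(t)}+\|w\|_{S(t)}\bigr)^{2/3}\Bigr]\|v-w\|_{S(t)} .
\end{multline}
Suppose that, for some $T_*\ge3$,
\begin{equation}\label{small}
\|v\|_{S(t)},\ \|w\|_{S(t)}\le\eps t^{-3/4}\qquad(t\ge T_*).
\end{equation}
For $a=t\ge T_*$ the bracket in \eqref{local} is then $O(\eps^{2/3})$.
Summing over the intervals $(2^kt,2^{k+1}t)$ and using \eqref{lin} gives
\[
\|\Phi v-\Phi w\|_{S(t)}\le C_0\,\eps^{2/3}\sum_{k\ge0}\|v-w\|_{S(2^kt)}
\qquad(t\ge T_*),
\]
where $C_0=C_0(\lambda)$. Fix $\eps\in(0,1]$ with $C_0\eps^{2/3}\le1/24$.
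Each of the weights $m(t)=t^{-1}\log^2t$ and $m(t)=t^{-3/4}$ satisfies
$\sum_{k\ge0}m(2^kt)\le12\,m(t)$ for $t\ge3$; for the first, use
$\log(2^kt)\le(k+1)\log t$. Thus, for either weight, \eqref{small} implies
\begin{equation}\label{contr}
\sup_{t\ge T_*}\frac{\|\Phi v-\Phi w\|_{S(t)}}{m(t)}
\le\frac12\,\sup_{t\ge T_*}\frac{\|v-w\|_{S(t)}}{m(t)} .
\end{equation}

\subsection*{Existence}
Take $m(t)=t^{-1}\log^2t$. By \eqref{error} and \eqref{lin}, there is $K$
with $\|\Phi0\|_{S(t)}\le Km(t)$ for $t\ge3$. Choose $T\ge3$ such that
$2Km(t)\le\eps t^{-3/4}$ for $t\ge T$. Consider the Banach space of real
$v\in C([T,\infty);H^{1/2})$ with finite norm
$\sup_{t\ge T}\|v\|_{S(t)}/m(t)$. On its closed ball of radius $2K$,
\eqref{small} holds with $T_*=T$. By \eqref{contr}, $\Phi$ maps this ball to
itself and is a contraction. Let $v$ be the fixed point. Then $u=A+v$ solves
\eqref{KG}, and it has the asserted continuity and decay by Proposition
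\ref{approx}.

\subsection*{Uniqueness}
Let $A+w$ be another solution in the stated class. By \eqref{size},
$\|w\|_{S(T)}<\infty$ and \eqref{small} holds for some $T_*\ge T$. By
\eqref{local}, $g=N(A+v)-N(A+w)$ lies in $L^1((T,\infty);L^2)$. So $v-w-Dg$
solves the free equation and tends to zero in $L^2$. Such a solution
vanishes: its Fourier transform is
$b_+(\xi)e^{it\langle\xi\rangle}+b_-(\xi)e^{-it\langle\xi\rangle}$, whose
squared modulus has integral at least $|b_+|^2+|b_-|^2$ over any time
interval of length $2$. Hence
\[
v-w=Dg=\Phi v-\Phi w,
\]
and \eqref{contr} with $m(t)=t^{-3/4}$ gives $v=w$ on $[T_*,\infty)$.

Finally, suppose that $v=w$ on $[t+a,\infty)$, where $t\ge T$. If $a$ is
small, depending only on $\lambda$ and $\|v\|_{S(T)}+\|w\|_{S(T)}$, then
\eqref{lin} and \eqref{local} give
$\|v-w\|_{S(t)}\le\frac12\|v-w\|_{S(t)}$. So $v=w$ on $[t,\infty)$. Finitely
many such steps reach $t=T$. \qed

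\begin{remarks}
(1) The proof uses only that $N$ is real and positively homogeneous of degree
$5/3$. With $\kappa$ defined by the same integral, it therefore applies
unchanged to $N(u)=\lambda_1|u|^{2/3}u+\lambda_2|u|^{5/3}$. This covers
\cite[Remark 1.2]{MS}.

(2) We never differentiate $\rho=|f|$ twice as a function of $\mu$. The arXiv
version of \cite{MS} uses a weighted $H^2$ norm of $\rho$ in the proof of its
Proposition 4.5. That norm can be infinite for data in $Y$, for example when
$f=\mu_1e^{-|\mu|^2}$. The proof above covers all of $Y$.
\end{remarks}

\end{document}
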